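\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\def\qed{\hfill\rule{4pt}{7pt}\medskip}
\def\pf{\noindent{\it Proof.} }
\newcommand{\pfof}[1]{\noindent{\it Proof of #1.} }
\DeclareMathOperator{\Des}{Des}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\begin{center}
{\large\bf On Wilf-Equivalence for Permutations\\[3pt] with Prescribed Descent Sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Several Wilf-equivalences for alternating permutations remain true when the alternating descent set is replaced by an arbitrary one. Two patterns are called descent-equivalent if they have equally many avoiders of each length with each descent set. We classify the patterns of all lengths up to descent-equivalence. Apart from two triples of length four due to Bloom, the only nontrivial classes are the pairs formed by $12\cdots p\,k(k-1)\cdots(p+1)$ and $(q+1)(q+2)\cdots k\,q\cdots21$, where $k=p+q+1$, and the complements of these pairs. This is the descent set version of a classification conjectured by Dokos, Dwyer, Johnson, Sagan and Selsor for the major index. In particular, the patterns of length $k\geq5$ form exactly $k!-2k+4$ classes.
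\end{abstract}

\section{Introduction}

This paper determines all pairs of patterns, of any length, that are Wilf-equivalent on every descent class.

Let $S_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$. The $i$-th \emph{step} of $\pi\in S_n$ is $U$ if $\pi_i<\pi_{i+1}$ and $D$ otherwise. The sequence of steps is the \emph{descent word} of $\pi$, and the positions of the letters $D$ form the descent set $\Des\pi$. Thus $\pi$ is alternating if its descent word is $UDUD\cdots$. The \emph{runs} of $\pi$ are its maximal increasing factors. The reverse of $\pi$ is $\pi_n\cdots\pi_1$, and its complement $\pi^c$ has entries $n+1-\pi_i$.

A permutation avoids a pattern $\beta$ if none of its subsequences is order isomorphic to $\beta$. We write $S_n(\beta)$ for the set of such permutations of $[n]$, and $A_n(\beta)$ for the set of alternating ones. Two patterns $\beta$ and $\gamma$ are Wilf-equivalent if $|S_n(\beta)|=|S_n(\gamma)|$ for all $n$. We call them \emph{descent-equivalent}, written $\beta\approx\gamma$, if
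\[
|\{\pi\in S_n(\beta):\Des\pi=S\}|=|\{\pi\in S_n(\gamma):\Des\pi=S\}|
\]
for all $n$ and all $S\subseteq[n-1]$. This says that $\beta$ and $\gamma$ have the same pattern quasisymmetric functions in the sense of Hamaker, Pawlowski and Sagan \cite{HPS}.

Lewis \cite{Lewis} conjectured a number of equalities between the numbers $|A_n(\beta)|$ for patterns of length four. After work of B\'ona \cite{Bona} and of Xu and Yan \cite{XY}, Chen, Chen and Zhou \cite{CCZ} proved that
\begin{equation}\label{ccz}
|A_{2n+1}(1243)|=|A_{2n+1}(2143)|,\qquad |A_{2n}(4312)|=|A_{2n}(1234)|.
\end{equation}
Longer patterns were treated by Gowravaram and Jagadeesan \cite{GJ}, who also considered other descent classes, and by Yan \cite{Yan}. Ge, Yan and Zhang \cite{GYZ} later showed that $1243\approx2341$. Up to symmetry, this one descent-equivalence turns both relations in (\ref{ccz}) into the results of Xu and Yan on the pattern $1432$. One would therefore like to know all descent-equivalences.

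A candidate for the answer comes from the major index, which is the sum of the elements of the descent set. For $p,q\geq1$ and $k=p+q+1$, put
\[
\lambda_{p,q}=12\cdots p\,k(k-1)\cdots(p+1),\qquad
\mu_{p,q}=(q+1)(q+2)\cdots k\,q\cdots21.
\]
We say that a pair $\{\beta,\gamma\}$ of distinct patterns is \emph{exceptional} if $\{\beta,\gamma\}$ or $\{\beta^c,\gamma^c\}$ is of the form $\{\lambda_{p,q},\mu_{p,q}\}$ or is contained in $\{1423,2314,2413\}$. Two conjectures of Dokos, Dwyer, Johnson, Sagan and Selsor \cite[Section 2]{DDJSS} combine into the following statement.

\begin{conj}\label{conj}
Let $\beta\neq\gamma$. The major index is equidistributed on $S_n(\beta)$ and $S_n(\gamma)$ for all $n$ if and only if $\{\beta,\gamma\}$ is exceptional.
\end{conj}

Bloom \cite{Bloom} proved that $1423\approx2314\approx2413$, and Ge, Yan and Zhang \cite{GYZ} proved that $\lambda_{p,1}\approx\mu_{p,1}$ for all $p$. These results concern the existence of equivalences. The absence of further ones has been supported by computation for short patterns, much as in the ordinary Wilf classification up to length seven \cite{SW}. Our main result settles the problem for descent sets, for all lengths at once.

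\begin{thm}\label{main}
Two distinct patterns are descent-equivalent if and only if they form an exceptional pair.
\end{thm}

\begin{cor}\label{cor}
For $k\geq5$, the patterns of length $k$ form exactly $k!-2k+4$ descent-equivalence classes. Moreover, every pattern $\beta$ is determined by the joint distributions of $\Des\pi$ and $\Des\pi^{-1}$ on the sets $S_n(\beta)$.
\end{cor}

The substance of Theorem \ref{main} is the ``only if'' part. The ``if'' part consists of Bloom's theorem and a short application of known results on Ferrers boards, which we include for completeness. The ``only if'' part of Conjecture \ref{conj} is stronger than our theorem and is not proved here. Nor do we classify the equivalences that hold for alternating permutations alone.

The main idea is to consider descent classes with very long monotone stretches. In a random member of such a class, a long stretch has entries at almost every height, so that it can supply any monotone factor of the pattern in its own direction. Passing to the limit, we can erase parts of two equivalent patterns and compare what is left. In particular, descent-equivalence survives the deletion of the first or the last entry, which makes an induction on the length possible.

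Section \ref{sec:frames} develops this method. Section \ref{sec:swap} treats the critical case of the induction, in which two patterns differ only in the order of their first and last entries. The induction is carried out in Section \ref{sec:class}, and the family $\lambda_{p,q}\approx\mu_{p,q}$ is the subject of Section \ref{sec:family}.

\section{Invariants of descent-equivalence}\label{sec:frames}

If $\beta\approx\gamma$, then taking $n$ to be the smaller of the two lengths shows that $\beta$ and $\gamma$ have the same length $k$ and the same descent word. Their reverses are descent-equivalent, and so are their complements. We identify a sequence of distinct numbers with the permutation order isomorphic to it. The first goal of this section is the following theorem.

\begin{thm}\label{factor}
If $\beta\approx\gamma$ and $k\geq2$, then
\[
\beta_2\cdots\beta_k\approx\gamma_2\cdots\gamma_k\qquad\text{and}\qquad
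\beta_1\cdots\beta_{k-1}\approx\gamma_1\cdots\gamma_{k-1}.
\]
\end{thm}

We use the standard encoding of concatenations of monotone sequences by words. A \emph{frame} is a finite sequence of blocks, numbered $1,2,\ldots$. Each block has a direction, increasing or decreasing, and either has a specified length or is declared \emph{free}. A \emph{configuration} is a word in which the number of each non-free block occurs as many times as the length of that block, and in which no other letter occurs.

A \emph{cut} of $\beta$ is a weakly increasing map $\varphi$ from $[k]$ to the set of blocks such that, for each block $j$, the entries $\beta_i$ with $\varphi(i)=j$ are monotone in the direction of block $j$. The \emph{word of the cut} is
\[
\varphi(\beta^{-1}(1))\,\varphi(\beta^{-1}(2))\cdots\varphi(\beta^{-1}(k)),
\]
with the letters of the free blocks deleted. A configuration \emph{admits} $\beta$ if it contains the word of some cut. Here and below, containment of words means containment as a subsequence.

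Suppose that no block is free. A configuration $w$ then encodes the permutation $\pi$ obtained by putting each value $v$ into block $w_v$ and sorting every block in its own direction. It admits $\beta$ if and only if $\pi$ contains $\beta$. Whether a permutation arises from the frame depends only on its descent set. If all blocks are increasing, the condition is that the descent set lies in the set of block boundaries. By inclusion-exclusion, the numbers of configurations admitting $\beta$ in these increasing frames determine the descent-equivalence class of $\beta$.

\begin{lem}\label{free}
If $\beta\approx\gamma$, then in every frame the number of configurations admitting $\beta$ equals the number admitting $\gamma$.
\end{lem}

\pf
The case without free blocks follows from the remarks above. In general, give each free block the length $N$. For each block choose as many independent uniform points of $(0,1)$ as its length, and label them by the number of the block. Reading all labels in increasing order of the points gives a uniform configuration $W_N$ of the new frame. Deleting the letters of the formerly free blocks gives a uniform configuration $W$ of the original frame.

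If $W_N$ admits $\beta$, so does $W$. Conversely, fix the points of the non-free blocks, and suppose that $W$ contains the word of a cut $\varphi$. The entries of $\beta$ sent by $\varphi$ to non-free blocks are then represented by points in the correct relative order. For the other entries, choose disjoint open intervals that complete this to the relative order of all of $\beta$. As $N\to\infty$, with probability tending to $1$ each interval contains a point with the label prescribed by $\varphi$, and then $W_N$ admits $\beta$. By dominated convergence,
\[
\Pr(W\text{ admits }\beta)=\lim_{N\to\infty}\Pr(W_N\text{ admits }\beta).
\]
The right-hand side is unchanged when $\beta$ is replaced by $\gamma$.
\qed

\pfof{Theorem \ref{factor}}
Take an increasing frame without free blocks, and put in front of it a free block whose direction is opposite to the first step of $\beta$. A cut can send at most the first entry to this block. Hence a configuration admits $\beta$ in the new frame if and only if it admits $\beta_2\cdots\beta_k$ in the old one. The same is true of $\gamma$, so Lemma \ref{free} gives the first assertion. The second follows by reversal.
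\qed

For the rest of this section, let $R_1,\ldots,R_r$ be the runs of $\beta$, and let $h=|R_r|$. We use frames with $r+1$ increasing blocks. A cut increases strictly at every descent, so the cuts are $\varphi_0,\ldots,\varphi_k$, where for $\beta_i$ in $R_j$ we have
\begin{equation}\label{cuts}
\varphi_t(i)=\begin{cases} j,& i\leq t,\\ j+1,& i>t.\end{cases}
\end{equation}
Let $u_t$ denote the word of $\varphi_t$.

The next lemma isolates the part of the count that depends on more than the descent word. It is in the spirit of the analysis of overlapping occurrences by Ray and West \cite{RW}. Given words $u_0,\ldots,u_m$, a \emph{gap} of a word $w$ is a pair $(s,t)$ with $t\geq s+2$ such that $w$ contains $u_s$ and $u_t$ but no $u_i$ with $s<i<t$. The \emph{content} of a word is its multiset of letters.

\begin{lem}\label{gap}
Suppose that for $1\leq t\leq m$ the word $u_t$ is obtained from $u_{t-1}$ by changing one letter $e_t$ into a letter $f_t$. Among the words of a given content, let $C$ be the number that contain some $u_t$, and let $G$ be the total number of gaps. Then $C+G$ is determined by the given content, the content of $u_0$, and the pairs $(e_t,f_t)$.
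\end{lem}

\pf
Let $C_t$ be the set of words of the given content that contain $u_t$. Counting the maximal intervals of $\{t:w\in C_t\}$ for each $w$, we get
\[
C+G=\sum_{t=0}^m|C_t|-\sum_{t=1}^m|C_{t-1}\cap C_t|.
\]
So it suffices to consider $|C_t|$ and $|C_{t-1}\cup C_t|$. Each of these counts the words having a subsequence whose $i$-th letter lies in a prescribed set $E_i$, for $1\leq i\leq l$. The multiset $\{E_1,\ldots,E_l\}$ is determined by the stated data.

Give the letter $e$ the commuting weight $x_e$. Put $x(E)=\sum_{e\in E}x_e$, and let $x$ be the sum of all the weights. Splitting a word at the leftmost such subsequence gives the generating function
\[
\frac1{1-x}\prod_{i=1}^{l}\frac{x(E_i)}{1-x+x(E_i)},
\]
which does not depend on the order of the sets $E_i$.
\qed

We now derive three tests for descent-equivalence.

\begin{lem}\label{between}
Suppose that $\beta\approx\gamma$, $r\geq2$ and $|R_1|\geq3$. The last run of $\beta$ has an entry between $\beta_1$ and $\beta_2$ if and only if the last run of $\gamma$ has an entry between $\gamma_1$ and $\gamma_2$.
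\end{lem}

\pf
Give blocks $1$, $2$ and $r+1$ the lengths $2$, $|R_1|$ and $h$, write their letters as $a$, $b$ and $z$, and let all other blocks be free. For $t\geq3$ the word $u_t$ has at least three letters $a$, so it lies in no configuration. The other words have the form
\[
u_0=z^ibz^jbv,\qquad u_1=z^iaz^jbv,\qquad u_2=z^iaz^jav,
\]
where $v$ is a word in $b$ and $z$, and $j$ is the number of entries of $R_r$ between $\beta_1$ and $\beta_2$. By Lemmas \ref{free} and \ref{gap}, the total number of gaps is the same for $\beta$ and $\gamma$.

If $j=0$, the configuration $z^ibbaav$ has the gap $(0,2)$. Suppose that $j\geq1$ and that a configuration $w$ contains $u_0$ and $u_2$. Deleting the two letters $a$ from $w$ leaves exactly $u_0$, and the first $a$ is preceded by exactly $i$ letters $z$. Hence $w$ contains $u_1$. Thus a gap exists if and only if $j=0$.
\qed

For the second test, suppose that $r\geq3$, $|R_1|=2$ and $h\leq2$. Let $\delta(\beta)$ be the pattern of $R_1R_2$, and let $\rho(\beta)$ be the pattern of $R_1R_r$. Put
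\[
\Sigma=\{1234,\ 1324,\ 1423,\ 2314,\ 2413,\ 3412\}.
\]
There are $\binom{4+h}{h}$ ways to append an increasing sequence of $h$ new entries to $\sigma\in\Sigma$. Let $M(\rho,\sigma)$ be the number of ways in which the new entries form the pattern $\rho$ with some increasing pair of $\sigma$. Define
\[
T(\beta)=\sum_{\sigma\in\Sigma,\ \sigma\text{ avoids }\delta(\beta)}M(\rho(\beta),\sigma).
\]

The values of $M$ are listed in Table \ref{tab}. To check them, describe each new entry by the number of entries of $\sigma$ below it. For instance, $\sigma=2413$ has the increasing pairs $24$, $23$ and $13$. The pattern $\rho=2413$ arises for the placements $(0,1)$, $(0,2)$, $(0,3)$, $(1,2)$ and $(1,3)$, so that $M(2413,2413)=5$. We also record that the members of $\Sigma$ avoiding $132$ are $1234,2314,3412$, and that those avoiding $231$ are $1234,1324,1423$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
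$\rho\,\backslash\,\sigma$&1234&1324&1423&2314&2413&3412\\ \hline
132 &3&3&3&3&3&2\\
231 &3&3&2&3&2&3\\
1324&6&6&6&4&5&4\\
1423&6&6&6&6&5&2\\
2314&6&5&5&5&4&5\\
2413&6&6&4&6&5&4\\
3412&6&6&3&6&3&6
\end{tabular}
\caption{The numbers $M(\rho,\sigma)$}\label{tab}
\end{table}

\begin{lem}\label{four}
Suppose that $\beta\approx\gamma$, $r\geq3$, $|R_1|=2$ and $h\leq2$. If equally many members of $\Sigma$ avoid $\delta(\beta)$ and $\delta(\gamma)$, then $T(\beta)=T(\gamma)$.
\end{lem}

\pf
Give blocks $1$, $2$ and $r+1$ the lengths $2$, $2$ and $h$, and let the others be free. A configuration amounts to a member $\sigma$ of $\Sigma$ together with $h$ appended increasing entries.

By (\ref{cuts}), a cut either sends all of $R_r$ to block $r+1$, or sends $R_1$ and $R_2$ to blocks $1$ and $2$. In both cases $R_1$ goes to the first two blocks. So if a configuration admits $\beta$, then either the appended entries form $\rho(\beta)$ with an increasing pair of $\sigma$, or $\sigma$ contains $\delta(\beta)$. The cuts $\varphi_0,\varphi_1,\varphi_2$ and $\varphi_k$ show the converse. The number of configurations not admitting $\beta$ is therefore
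\[
\binom{4+h}{h}\,|\{\sigma\in\Sigma:\sigma\text{ avoids }\delta(\beta)\}|-T(\beta),
\]
and Lemma \ref{free} applies.
\qed

For the third test, we define the word of two runs in letters $(e,f)$. It is obtained by listing their entries in increasing order, and writing $e$ for an entry of the first run and $f$ for an entry of the second.

\begin{lem}\label{triangle}
Let $2\leq j\leq r-2$. Suppose that the non-free blocks are $1$, $j+1$ and $r+1$, with letters $a$, $c$ and $z$. A configuration admits $\beta$ if and only if it contains the word of $(R_1,R_r)$ in $(a,z)$, the word of $(R_j,R_r)$ in $(c,z)$, or the word of $(R_1,R_{j+1})$ in $(a,c)$.
\end{lem}

\pf
These are the words of the cuts that leave empty the blocks $j+1$, $1$ and $r+1$, respectively. It remains to see that every $u_t$ contains one of them. If $t<|R_1|$, then $R_j$ and $R_r$ go to blocks $j+1$ and $r+1$. If $t>k-h$, then $R_1$ and $R_{j+1}$ go to blocks $1$ and $j+1$. Otherwise $R_1$ and $R_r$ go to blocks $1$ and $r+1$.
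\qed

\section{Exchanging the first and the last entry}\label{sec:swap}

Theorem \ref{factor} gives no information about two patterns that agree after deletion of the first entry and also after deletion of the last entry. Such patterns can be descent-equivalent, as $132$ and $231$ show. This section rules out long examples.

\begin{thm}\label{swap}
Let $k\geq5$, let $\beta\in S_k$ satisfy $|\beta_1-\beta_k|=1$, and let $\gamma$ be obtained by exchanging $\beta_1$ and $\beta_k$. Then $\beta\not\approx\gamma$.
\end{thm}

Call a counterexample $\{\beta,\gamma\}$ a \emph{bad pair}. Reversal and complement take bad pairs to bad pairs. A bad pair is \emph{normalized} if its first step is $U$. We then name its members so that $\beta_k=\beta_1+1$, which gives
\[
\beta_1<\beta_k<\beta_2,\qquad \gamma_k<\gamma_1<\gamma_2.
\]
An entry $\beta_i=\gamma_i$ with $1<i<k$ is \emph{low} if it is less than both end entries, and \emph{high} otherwise.

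\begin{lem}\label{step1}
A normalized bad pair has $r\geq3$, $|R_1|=|R_2|=2$ and $h\leq2$. Moreover, either $\delta(\beta)=1423$, or $\delta(\beta)=2413$ and $h=1$.
\end{lem}

\pf
The entry $\beta_k$ lies between $\beta_1$ and $\beta_2$, while the whole last run of $\gamma$ lies below $\gamma_1$. Lemma \ref{between} forces $|R_1|=2$, that is, the first two steps differ. By symmetry the last two steps differ as well. Hence $h=1$ if the last step is $D$, and $h=2$ if it is $U$. Since $k\geq5$, we have $r\geq3$, and so $\delta(\beta)=\delta(\gamma)$. Call this pattern $\delta$.

The pair $(\rho(\beta),\rho(\gamma))$ is $(132,231)$ for $h=1$ and $(2413,3412)$ for $h=2$. In both cases the difference of the corresponding rows of Table \ref{tab} is
\[
(0,\ 0,\ 1,\ 0,\ h,\ -h).
\]
By Lemma \ref{four}, the entries of this vector at the permutations avoiding $\delta$ have sum zero. The sum is $-h$ if $\delta=132$, and it is $1$ if $\delta=231$ or if $\delta$ has length at least five. So $\delta$ has length four, and the entry of the vector at $\delta$ is $1$.
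\qed

To exclude the remaining cases we use the frame of Lemma \ref{triangle} with two letters $a$, with $h$ letters $z$, and with $N$ letters $c$, where $N$ is large. The word in $(a,z)$ is $z^{h-1}aza$ for $\beta$ and $z^{h-1}zaa$ for $\gamma$. The words in $(c,z)$ and $(a,c)$ are the same for the two patterns.

Among the configurations containing neither of the two common words, let $X$ count those that become $z^{h-1}zaa$ when all letters $c$ are deleted, and let $Y$ count those that become $z^{h-1}aza$. Then $X$ counts the configurations admitting $\gamma$ but not $\beta$, and $Y$ counts those admitting $\beta$ but not $\gamma$. By Lemma \ref{free},
\begin{equation}\label{XY}
X=Y.
\end{equation}
The last three letters other than $c$ divide such a configuration into four parts. Let $g_0,g_1,g_2,g_3$ be the numbers of letters $c$ in these parts, from left to right. Once the word in $a$ and $z$ is fixed, each quadruple with sum $N$ represents $(g_0+1)^{h-1}$ configurations.

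\begin{lem}\label{step2}
A normalized bad pair with $\delta(\beta)=1423$ has $r=3$.
\end{lem}

\pf
Suppose that $r\geq4$, and take $j=2$. Both entries of $R_2$ are high, so the word in $(c,z)$ is $z^hcc$. The word in $(a,c)$ has the form $c^sac^tac^v$ with $s+t+v=|R_3|\geq1$. The quadruples counted by $X$ and $Y$ are described by
\begin{align*}
X:&\quad g_1+g_2+g_3\leq1\quad\text{and}\quad(g_0+g_1<s\ \text{ or }\ g_2<t\ \text{ or }\ g_3<v),\\
Y:&\quad g_2+g_3\leq1\quad\text{and}\quad(g_0<s\ \text{ or }\ g_1+g_2<t\ \text{ or }\ g_3<v).
\end{align*}
In particular, $X=O(N^{h-1})$.

\noindent Case 1: $v\geq1$. All quadruples with $g_2=g_3=0$ contribute to $Y$, so $Y\geq N^h/2$.

\noindent Case 2: $v=t=0$. Then $s\geq1$. For large $N$ we have $X=0$, while $(0,N,0,0)$ contributes to $Y$.

\noindent Case 3: $v=0$ and $t\geq1$. The ratio $X/N^{h-1}$ tends to $3$ if $t=1$, and to $4$ if $t\geq2$. For large $N$, the quadruples of $Y$ consist of $3t-1$ with $g_1+g_2<t$ and of $3s$ others with $g_0<s$. Thus $Y/N^{h-1}$ tends to $3t-1+3s$ if $h=1$, and to $3t-1$ if $h=2$. This limit is congruent to $2$ modulo $3$, so it is neither $3$ nor $4$.

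Each case contradicts (\ref{XY}).
\qed

\pfof{Theorem \ref{swap}}
Suppose that a bad pair exists, and take a normalized one.

First let $h=2$. Lemmas \ref{step1} and \ref{step2} give $\delta(\beta)=1423$ and $r=3$. Hence $k=6$, and $\beta_3$ and $\beta_4$ are high. The reverse-complement of the pair is also normalized and has $h=2$. The same conclusion for that pair says that $\beta_3$ and $\beta_4$ are low, a contradiction.

Thus $h=1$, and the reversed pair is normalized too. After reversing if necessary, we may assume that $\beta_{k-1}<\beta_2$. By Lemma \ref{step1} for the reversed pair, $\beta_{k-1}>\beta_{k-3}$, so $k\neq5$. Since $r=3$ would give $k=5$, both the pair and its reverse have at least four runs. The two lemmas now show that $\beta_k\beta_{k-1}\beta_{k-2}\beta_{k-3}$ has the pattern $2413$. Consequently $R_{r-1}=\beta_{k-2}\beta_{k-1}$ consists of a low entry and a high entry, and $R_{r-2}$ ends with a high entry.

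Take $j=r-2$. As $\beta_{k-1}<\beta_2$, the word in $(a,c)$ is $caca$. The word in $(c,z)$ is $c^szc^t$ with $s\geq0$ and $t\geq1$. Each quadruple represents one configuration, and the conditions are
\begin{align*}
X:&\quad(g_0<s\ \text{ or }\ g_1+g_2+g_3<t)\quad\text{and}\quad(g_0=g_1=0\ \text{ or }\ g_2=0),\\
Y:&\quad(g_0+g_1<s\ \text{ or }\ g_2+g_3<t)\quad\text{and}\quad(g_0=0\ \text{ or }\ g_1=g_2=0).
\end{align*}
Suppose that $s\geq1$. With a bounded number of exceptions, the quadruples of $X$ are those with $g_0<s$, $g_2=0$ and those with $g_0=g_1=0$, while the quadruples of $Y$ are those with $g_0=0$, $g_1<s$. Hence
\[
X=(s+1)N+O(1),\qquad Y=sN+O(1).
\]
If $s=0$, then for large $N$ we have $X=\binom{t+1}{2}$ and $Y=\binom{t+1}{2}+t$. Either way (\ref{XY}) fails.
\qed

\section{Proof that all descent-equivalences are exceptional}\label{sec:class}

We are now ready for the main half of Theorem \ref{main}.

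\begin{thm}\label{necessary}
If $\beta\approx\gamma$ and $\beta\neq\gamma$, then $\{\beta,\gamma\}$ is exceptional.
\end{thm}

For short patterns we use the ordinary Wilf classification in lengths four and five; see \cite{BW} and \cite[Sections 1 and 5]{SW}. A \emph{symmetry class} is an orbit under reverse, complement and inverse, and we name it by its lexicographically least member. In length four, the symmetry classes fall into the three Wilf classes
\begin{equation}\label{len4}
\{1234,1243,1432,2143\},\qquad\{1342,2413\},\qquad\{1324\}.
\end{equation}
In length five, the $23$ symmetry classes fall into $16$ Wilf classes. Those comprising more than one symmetry class are
\begin{equation}\label{len5}
\begin{gathered}
\{12345,12354,12543,15432,21354,21543\},\\
\{12435,13254\},\qquad\{12453,21453\}.
\end{gathered}
\end{equation}
One pair of patterns of length five needs separate treatment.

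\begin{lem}\label{osc}
The patterns $24153$ and $35142$ are not descent-equivalent.
\end{lem}

\pf
Use four increasing blocks $a,b,c,d$ of lengths $2,2,3,1$. The words of the cuts are as follows.
\[
\begin{array}{c|cccccc}
&u_0&u_1&u_2&u_3&u_4&u_5\\ \hline
24153&cbdbc&cadbc&cadac&badac&badab&bacab\\
35142&cdbcb&cdacb&cdaca&bdaca&bdaba&bcaba
\end{array}
\]
By Lemmas \ref{free} and \ref{gap}, it is enough to show that the total numbers of gaps differ.

Consider $35142$. Inserting a letter $c$ into $cdbcaba$ gives six different configurations. Each contains $u_0$ and $u_5$ but not $u_4$, so it has a gap of the form $(s,5)$. In addition, $cdbcabca$ and $cdbcbaca$ both have the gap $(0,2)$. So there are at least eight gaps.

Now consider $24153$, and let $(s,t)$ be a gap of a configuration $w=w'dw''$. We claim that $t=5$. Suppose that $t\leq4$. If $t=s+2$, then $u_{s+1}$ agrees with $u_s$ on one side of $d$ and with $u_t$ on the other, so $w$ contains $u_{s+1}$. Hence $(s,t)$ is $(0,3)$, $(0,4)$ or $(1,4)$. In these cases $w'$ contains $ba$ and $w''$ contains $bc$, so each has exactly one $b$. If $s=0$, then $w'$ contains $cb$ and $ba$, hence $ca$, and $w$ contains $u_1$. If $(s,t)=(1,4)$, then $w''$ contains $ab$ and $bc$, hence $ac$, and $w$ contains $u_2$. These contradictions prove the claim.

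Thus $w$ contains $bacab$ but not $badab$. So $d$ does not lie between the two letters $a$, and $s\leq1$. If $d$ precedes both letters $a$, then $s=0$ and $w=cbdacabc$. If $d$ follows both, then $w$ is one of the six words obtained by inserting a letter $c$ into $bacadbc$. A configuration has at most one gap ending at $5$, so there are at most seven gaps.
\qed

\begin{lem}\label{five}
Let $\beta$ and $\gamma$ be distinct patterns of length five, each of which begins with four entries forming $1423$, $2314$ or $2413$. Then $\beta\not\approx\gamma$.
\end{lem}

\pf
We list all such patterns, with their symmetry classes in parentheses. Those with descent word $UDUU$ are
\[
15234\ (13452),\quad14235\ (13425),\quad25134\ (23514),\quad24135\ (13524),\quad23145\ (12453).
\]
Those with descent word $UDUD$ are
\begin{gather*}
25341\ (14352),\quad15342\ (15342),\quad15243\ (13542),\quad35241\ (13524),\quad35142\ (24153),\\
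25143\ (24513),\quad34251\ (13542),\quad34152\ (24513),\quad24153\ (24153),\quad23154\ (21453).
\end{gather*}
By (\ref{len5}), the only Wilf-equivalent pairs within one list are
\[
\{15243,34251\},\qquad\{25143,34152\},\qquad\{24153,35142\}.
\]
In the first two pairs, each pattern $\delta$ is avoided by five members of $\Sigma$. Table \ref{tab} gives $T(15243)=T(25143)=14$ and $T(34251)=T(34152)=13$, so Lemma \ref{four} excludes these pairs. Lemma \ref{osc} excludes the third.
\qed

\pfof{Theorem \ref{necessary}}
We use induction on the length $k$. The set of exceptional pairs is closed under complement and reversal. For $k\leq3$, the only distinct patterns with the same descent word form the exceptional pairs $\{132,231\}$ and $\{213,312\}$.

Let $k=4$. Up to complement, the descent word is $UUD$, $UDD$ or $UDU$. By (\ref{len4}), these descent classes split into Wilf classes as follows:
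\begin{gather*}
\{1243,2341\},\ \{1342\};\qquad\{1432,3421\},\ \{2431\};\\
\{1423,2314,2413\},\ \{1324\},\ \{3412\}.
\end{gather*}
Every pair within one part is exceptional.

Let $k\geq5$. By the prefix and the suffix of a pattern we mean the patterns of its first and its last $k-1$ entries. If $\beta$ and $\gamma$ have equal prefixes and equal suffixes, then they differ only in the relative order of their end entries. These entries must then have consecutive values, contrary to Theorem \ref{swap}.

After reversal and complement if necessary, we may therefore assume that the prefixes differ and that the first step is $U$. By Theorem \ref{factor} and the induction hypothesis, the prefixes form an exceptional pair. In view of Lemma \ref{five}, we may assume that $\beta$ has the prefix $\lambda_{p,q}$ and $\gamma$ has the prefix $\mu_{p,q}$, where $p+q=k-2\geq3$.

\medskip
\noindent Case 1: $p\geq2$. Since $\beta_2<\beta_{k-1}$ and $\gamma_2>\gamma_{k-1}$, the suffixes differ, and so they also form an exceptional pair. If the last step is $U$, their descent word is $U^{p-1}D^qU$. They must then lie in $\{1423,2314,2413\}$. This set is closed under reverse-complement, so the reverse-complements of $\beta$ and $\gamma$ contradict Lemma \ref{five}.

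Hence the last step is $D$, and the suffixes of $\beta$ and $\gamma$ are $\lambda_{p-1,q+1}$ and $\mu_{p-1,q+1}$, respectively. It follows that $\beta_1<\beta_2<\beta_k$ and $\gamma_1>\gamma_{k-1}>\gamma_k$. Thus $\beta=\lambda_{p,q+1}$ and $\gamma=\mu_{p,q+1}$.

\medskip
\noindent Case 2: $p=1$ and the last step is $D$. Then $\gamma=\mu_{1,q+1}$, and $\gamma_1$ does not lie between $\gamma_k$ and $\gamma_{k-1}$. By Lemma \ref{between} for the reversed patterns, $\beta_1$ does not lie between $\beta_k$ and $\beta_{k-1}$. Since $\beta_1<\beta_{k-1}$, we get $\beta_1<\beta_k$, that is, $\beta=\lambda_{1,q+1}$.

\medskip
\noindent Case 3: $p=1$ and the last step is $U$. As $q\geq2$, we have $r\geq3$, $|R_1|=h=2$ and $|R_2|=1$. Here $\delta(\beta)=132$ and $\rho(\beta)\in\{1324,1423\}$, so Table \ref{tab} gives $T(\beta)=14$. On the other hand, $\delta(\gamma)=231$ and $\rho(\gamma)\in\{2314,2413,3412\}$, so $T(\gamma)$ is $15$ or $16$. Each of $132$ and $231$ is avoided by three members of $\Sigma$. By Lemma \ref{four}, this case cannot occur.
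\qed

\section{The equivalence $\lambda_{p,q}\approx\mu_{p,q}$}\label{sec:family}

It remains to check that the infinite family in Theorem \ref{main} does occur.

\begin{thm}\label{family}
For all $p,q\geq1$, we have $\lambda_{p,q}\approx\mu_{p,q}$.
\end{thm}

We consider $0$-$1$ fillings of a Ferrers board, in any of its four orientations, with at most one $1$ in each row. A \emph{chain} is a set of $1$'s whose bounding rectangle lies in the board. It is strictly or weakly increasing or decreasing if its column indices, read from bottom to top, have that property. The following lemma is a consequence of Krattenthaler's work \cite{Kr}, and its strict case is contained in a theorem of de Mier \cite{dM}.

\begin{lem}\label{board}
Fix a Ferrers board, row sums in $\{0,1\}$, and column sums. The number of fillings with no strictly increasing chain of length $l$ equals the number with no strictly decreasing chain of length $l$. The same holds for weak chains.
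\end{lem}

\pf
Reflect the board so that it is justified to the left and to the bottom, and delete the rows and columns of sum zero. Split each column of sum $m$ into $m$ columns of equal height. Spreading out the $1$'s of every column in increasing order turns a filling $F$ into a transversal $F^+$, and spreading them out in decreasing order gives a transversal $F^-$. The increasing and decreasing chains of $F^+$ correspond to the weakly increasing and strictly decreasing chains of $F$. Those of $F^-$ correspond to the strictly increasing and weakly decreasing chains of $F$.

Label each lattice point of the upper right border by the Robinson--Schensted shape of the $1$'s below it and to its left. By \cite[Section 2]{Kr}, this is a bijection from transversals to the sequences of partitions that start and end with the empty partition, gain a box at each step to the right, and lose a box at each step down. Conjugating all these partitions defines an involution on transversals. It exchanges the lengths of the longest increasing and the longest decreasing chain.

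The $1$'s in two adjacent columns of equal height form a descent exactly when the second of the two added boxes lies in a later row than the first. Otherwise it lies in a later column. So the involution reverses the relative order of these two $1$'s. It therefore maps the transversals of the form $F^+$ onto those of the form $F^-$, which gives both assertions.
\qed

\pfof{Theorem \ref{family}}
We use the board technique of Babson and West \cite{BW}. Fix an increasing frame without free blocks, and draw a configuration $w$ as the matrix with a $1$ in row $v$ and column $w_v$, the rows being numbered upwards. Of two values $v<v'$, the smaller stands to the left exactly when $w_v\leq w_{v'}$. Hence $w$ admits $\lambda_{p,q}$, respectively $\mu_{p,q}$, if and only if it contains a word
\[
c_1\cdots c_p\,d_1\cdots d_q\,m,\qquad\text{respectively}\qquad d_1\cdots d_q\,c_1\cdots c_p\,m,
\]
with $c_1\leq\cdots\leq c_p\leq m<d_q<\cdots<d_1$.

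For $\lambda_{p,q}$, mark the cell in row $v$ and column $j$ if $w_1\cdots w_{v-1}$ has a subsequence $c_1\leq\cdots\leq c_p$ with $c_p\leq j$. Call such a subsequence a witness. The marked cells form a Ferrers board justified to the top and to the right. The word $w$ admits $\lambda_{p,q}$ if and only if this board has a strictly decreasing chain of length $q+1$.

A witness that ends as early as possible uses only unmarked $1$'s. Also, a cell with a witness using a $1$ of the board lies in the board. It follows that the marked cells do not change when the board is refilled with the same row and column sums. Group the configurations by their board and their unmarked $1$'s, and apply Lemma \ref{board} in each group. We find that the configurations not admitting $\lambda_{p,q}$ are equinumerous with those having no subsequence
\begin{equation}\label{chain}
c_1\leq\cdots\leq c_p\leq e_0<e_1<\cdots<e_q.
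\end{equation}

For $\mu_{p,q}$, mark the cell in row $v$ and column $j$ if $w_1\cdots w_{v-1}$ has a subsequence $d_1>\cdots>d_q$ with $d_q>j$. This board is justified to the top and to the left, and $w$ admits $\mu_{p,q}$ if and only if the board has a weakly increasing chain of length $p+1$. By the same argument, the configurations not admitting $\mu_{p,q}$ are equinumerous with those having no subsequence
\[
d_1>\cdots>d_q>e_0\geq e_1\geq\cdots\geq e_p.
\]
Reading configurations backwards turns this condition into (\ref{chain}). So the counts for $\lambda_{p,q}$ and $\mu_{p,q}$ agree in every increasing frame without free blocks.
\qed

\pfof{Theorem \ref{main} and Corollary \ref{cor}}
Theorem \ref{main} follows from Theorems \ref{necessary} and \ref{family} together with Bloom's equivalences $1423\approx2314\approx2413$ \cite{Bloom}. For $k\geq5$ there are $2(k-2)$ exceptional pairs of length $k$. They are disjoint, which gives $k!-2k+4$ classes.

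Suppose that two distinct patterns have the same joint distributions of $\Des\pi$ and $\Des\pi^{-1}$. Then they form an exceptional pair, and their inverses have the same descent set. However, $\lambda_{p,q}^{-1}$ begins with an ascent and $\mu_{p,q}^{-1}$ begins with a descent. The inverses of $1423$, $2314$ and $2413$ have the descent sets $\{3\}$, $\{1\}$ and $\{1,3\}$. Complementing a pattern reverses its inverse, so the remaining exceptional pairs are excluded as well.
\qed

\end{document}
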